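\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,vmargin={3.5cm,3.5cm},hmargin={2.5cm,2.5cm}]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\T{{\mathbb T}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\K{{\mathcal K}}
\def\M{{\mathcal M}}
\def\ve{\varepsilon}
\def\ind{{\bf 1}_}
\def\out{{\mathrm{out}}}
\DeclareMathOperator{\arccosh}{arccosh}

\title{Speed of the Metropolis algorithm in a disordered tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the Metropolis algorithm as it searches for large values of a branching random walk on a regular tree. Aldous asked whether, as soon as the maximum of the branching random walk grows linearly, some temperature makes the algorithm gain value at a linear rate. Maillard and Zeitouni proved this for bounded increments whose law has a special symmetry. We show that the answer is yes for every bounded law, and more generally for every integrable law with a light lower tail: all sufficiently low temperatures work. Under the symmetry, we find the sign of the speed at every temperature. For the original model of Aldous, where the increments are $+1$ with probability $p$ and $-1$ otherwise, we prove that the best speed is $\exp(-\kappa(p-p_c)^{-1/2})$ up to a polynomial factor as $p$ decreases to its critical value, with an explicit constant~$\kappa$. The main tool is a correlation inequality along the harmonic ray.

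\smallskip
\noindent{\bf AMS 2020 Classification Numbers.} 60K37, 60J80, 60J22.
\end{abstract}

\section{Introduction}

Let $\T$ be the regular tree of degree $d\geq 3$, rooted at $o$. Every vertex $x\neq o$ has a parent $x_*$ and $b=d-1$ children, and its distance to the root is written $|x|$. We attach to the vertices $x\neq o$ independent copies $X(x)$ of a real random variable $X$, and we define the branching random walk $S$ by $S(o)=0$ and $S(x)=S(x_*)+X(x)$. Our standing assumption is
\begin{equation}
\label{eq:moments}
\E|X|<\infty \quad\mbox{and}\quad \E[e^{-tX}]<\infty \mbox{ for all } t>0.
\end{equation}
It covers all bounded laws and all Gaussian laws. By the Hammersley--Kingman--Biggins theorem (see \cite{Big}), $n^{-1}\max_{|x|=n}S(x)$ converges a.s.~to
\begin{equation*}
\gamma=\inf_{t>0}\frac1t\log\big(b\,\E[e^{tX}]\big)\in(-\infty,\infty].
\end{equation*}

Fix a nondecreasing function $h\colon(0,\infty)\to(0,1]$ such that $h(t)=t\,h(1/t)$. The usual choices are $\min(1,t)$ and $t/(1+t)$. Given $S$ and an inverse temperature $\beta>0$, the \emph{Metropolis algorithm} is the following Markov chain $(V_n)_{n\geq0}$, started from $o$. When at $x$, it \emph{proposes} a uniformly chosen neighbor $y$. It moves to $y$ with probability $h(e^{\beta(S(y)-S(x))})$, and stays at $x$ otherwise. Its \emph{speed} is
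\begin{equation*}
v_\beta=\lim_{n\to\infty}\frac{S(V_n)}{n}.
\end{equation*}
If $\gamma\leq0$, no nearest-neighbor path gains value at a linear rate. We therefore assume $\gamma>0$ everywhere below. The limit $v_\beta$ then exists a.s.~and is deterministic (Proposition~\ref{prop:lln}). The interesting case is $\E[X]<0$, in which the vertices with $S(x)\geq0$ form a vanishing fraction of each generation.

Aldous \cite{Ald98} introduced this model, with $d=3$ and $X=\pm1$, as a test case for general-purpose optimization algorithms. He asked whether $\gamma>0$ guarantees that $v_\beta>0$ for some $\beta$; the question is stated for general increments in the introduction of \cite{MZ}. To our knowledge, the best result so far is that of Maillard and Zeitouni \cite{MZ}. They assume that $X$ is bounded and that, for some $\beta_0>0$,
\begin{equation}
\label{eq:sym}
\E[e^{\beta_0X}f(X)]=\E[f(-X)]\quad\mbox{for all measurable } f\geq0.
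\end{equation}
The environment seen from the algorithm is then reversible at $\beta=\beta_0$. For sufficiently regular~$h$, they prove an Einstein relation at this point, which gives $v_\beta>0$ when $\beta$ is slightly larger than~$\beta_0$. Condition \eqref{eq:sym} holds in Aldous' example, but it is very restrictive. For instance, it forces the support of $X$ to be symmetric.

Our first result answers the question of Aldous without any symmetry.

\begin{theorem}
\label{thm:positive}
Assume \eqref{eq:moments} and $\gamma>0$. There exists $\beta_1<\infty$ such that $v_\beta>0$ for all $\beta>\beta_1$.
\end{theorem}

The proof comes from an argument of Lin \cite{Lin} on the biased random walk in a Galton--Watson tree. Lin computes the stationary law of the subtree seen along the harmonic ray and observes that its density is an increasing function of the effective conductance. He writes the dimension of harmonic measure as the mean of another increasing function of the conductance, and bounds it from below by the FKG inequality. In our setting the formula for the dimension has one more term, namely $-\beta$ times the slope of $S$ along the harmonic ray. As the dimension is at most $\log b$, the same reasoning now bounds this slope. We have no closed form for the density, but we show in Section~\ref{sec:density} that it is still monotone. This monotonicity also controls the time spent in each generation, and leads to the explicit lower bound \eqref{eq:explicit} on $v_\beta$.

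When \eqref{eq:sym} holds, we can say exactly which temperatures are good.

\begin{theorem}
\label{thm:sign}
Assume \eqref{eq:moments}, \eqref{eq:sym} and $\gamma>0$. Then $v_\beta<0$ for $0<\beta<\beta_0$, $v_{\beta_0}=0$, and $v_\beta>0$ for all $\beta>\beta_0$.
\end{theorem}

Aldous also proposed to compare algorithms by their behavior when the problem is barely feasible. Suppose that $\P(X=1)=p=1-\P(X=-1)$ with $p<1/2$. Then \eqref{eq:sym} holds with $\beta_0=\log\frac{1-p}{p}$, and $\gamma>0$ if and only if
\begin{equation*}
\mu=2b\sqrt{p(1-p)}>1,\quad\mbox{that is,}\quad p>p_c=\tfrac12\big(1-\sqrt{1-b^{-2}}\big).
\end{equation*}
Define $L=L(p)>2$ by $\mu\cos(\pi/L)=1$, so that $L\to\infty$ as $p\downarrow p_c$.

\begin{theorem}
\label{thm:critical}
In this model there is a constant $K=K(d,h)$ such that the following holds for all $p>p_c$ close enough to $p_c$.
\begin{enumerate}
\item[(i)] For every $\beta>\beta_0$, we have $v_\beta\leq L^{K\beta}e^{-\beta L}$;
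\item[(ii)] For every $\beta\in(\beta_0,L]$, we have $v_\beta\geq\min(\beta-\beta_0,1)\,L^{-K\beta}e^{-\beta L}$;
\item[(iii)] As $p\downarrow p_c$,
\begin{equation*}
\log\sup_{\beta>0}v_\beta=-\frac{\kappa}{\sqrt{p-p_c}}+O\Big(\log\frac1{p-p_c}\Big),
\quad\mbox{where}\quad \kappa=\frac{\pi\arccosh b}{b\sqrt{1-2p_c}}.
\end{equation*}
\end{enumerate}
\end{theorem}

For $d=3$ we get $\kappa\approx2.22$. This is twice the constant that Aldous' analysis \cite{Ald92,Ald98} gives for the greedy algorithm, whose speed is governed by the probability that $S$ stays nonnegative along some ray. Rigorous asymptotics for survival probabilities of this kind are in \cite{GHS,BG}. We do not use these results, but they give the meaning of assertion (iii): even at its best temperature, the Metropolis algorithm pays the square of the cost of greedy search.

Theorem~\ref{thm:positive} is proved in Section~\ref{sec:speed} and Theorem~\ref{thm:sign} in Section~\ref{sec:sign}. In Section~\ref{sec:critical} we estimate the stationary density near the critical point, and we obtain assertions (i) and (ii) of Theorem~\ref{thm:critical} as Propositions~\ref{prop:upper} and~\ref{prop:lower}.

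Without the symmetry \eqref{eq:sym}, our results leave two questions open.

\smallskip
\noindent{\bf Question 1.} \textit{For a general law with $\E[X]<0<\gamma$, does $\beta\mapsto v_\beta$ change sign only once?}

\smallskip
\noindent{\bf Question 2.} \textit{What replaces the factor two between the Metropolis and greedy exponents for a general near-critical law?}

\section{Effective conductance and harmonic measure}
\label{sec:cond}

We use $\P$ and $\E$ for the joint law of $S$ and the algorithm. The assumptions on $h$ imply
\begin{equation*}
h(1)\min(1,t)\leq h(t)\leq\min(1,t).
\end{equation*}
Give to the edge between two neighbors $x$ and $y$ the conductance
\begin{equation}
\label{eq:edge}
c(x,y)=e^{\beta S(x)}h\big(e^{\beta(S(y)-S(x))}\big)=c(y,x)\geq h(1)\,e^{\beta\min(S(x),S(y))}.
\end{equation}
Add a loop at each vertex $x$ so that the total conductance at $x$ is $d\,e^{\beta S(x)}$. Given $S$, the algorithm is the random walk on this network. We refer to \cite[Chapter 2]{LP} for the facts on electric networks used here.

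Let $\T_x$ be the subtree formed by $x$ and its descendants. Write the effective conductance from $x$ to infinity in $\T_x$ as $e^{\beta S(x)}C(x)$. For $x\neq o$, write the effective conductance from $x_*$ to infinity through $x$ as $e^{\beta S(x_*)}B(x)$, and set $A(x)=e^{\beta X(x)}$. The parallel and series laws read
\begin{equation}
\label{eq:recursion}
C(x)=\sum_{y\colon y_*=x}B(y),\qquad \frac1{B(x)}=\frac1{h(A(x))}+\frac1{A(x)C(x)}.
\end{equation}
The variable $C(x)$ depends only on the increments strictly below $x$. For $x\neq o$ it is distributed as the conductance $C$ of the same network built on the $b$-ary tree, with $S=0$ at the root. Note that $C\leq b$, and that $C(o)$ stochastically dominates $C$. When $X$, $A=e^{\beta X}$ and $C$ appear in one expectation, $X$ and $C$ are taken independent.

\begin{lemma}
\label{lem:ray}
We have $C>0$ a.s. Moreover, there is $\eta>0$, independent of $\beta$, such that
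\begin{equation*}
\E[\log(1+AC)]\geq\eta\beta.
\end{equation*}
\end{lemma}

\begin{proof}
Take $0<\delta<\delta'<\gamma$, and let $\Sigma_n$ be a sum of $n$ independent copies of $X$. By Cram\'er's theorem \cite[Section 2.2.1]{DZ},
\begin{equation*}
\lim_{n\to\infty}\frac1n\log\big(b^n\,\P(\Sigma_n\geq\delta n)\big)=\inf_{t\geq0}\big(\log(b\,\E[e^{tX}])-t\delta\big).
\end{equation*}
The function on the right is at least $t(\delta'-\delta)$, and by Jensen's inequality it is also at least $\log b+t(\E[X]-\delta)$. So the infimum is positive. If $\Sigma_n\geq\delta n$, some cyclic shift of the increments has its $k$-th partial sum at least $\delta k$ for all $k\leq n$. Hence, for large $n$,
\begin{equation*}
b^n\,\P(\Sigma_k\geq\delta k\mbox{ for all }k\leq n)\geq n^{-1}b^n\,\P(\Sigma_n\geq\delta n)>1.
\end{equation*}
Concatenating such paths of length $n$ produces a supercritical Galton--Watson process. Therefore, with some probability $r>0$, the $b$-ary tree contains a ray $(x_k)_{k\geq0}$ with $S(x_k)\geq\delta k$ for all $k$. On this event \eqref{eq:edge} gives $C\geq h(1)(1-e^{-\beta\delta})$.

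By \eqref{eq:recursion}, $\P(C=0)=\P(C=0)^b$. This probability is less than 1, so it vanishes. Next, $\P(X\geq\delta)>0$ because $r>0$, and the concavity of the logarithm yields
\begin{equation*}
\E[\log(1+AC)]\geq r\,\P(X\geq\delta)\log\big(1+h(1)(e^{\beta\delta}-1)\big)\geq r\,\P(X\geq\delta)\,h(1)\,\delta\beta.\qedhere
\end{equation*}
\end{proof}

The truncation in the next proof is the one used in \cite[Section 2]{Lin} for a logarithmic moment.

\begin{lemma}
\label{lem:resistance}
We have $\E[C^{-2}]<\infty$.
\end{lemma}

\begin{proof}
Put $R=C^{-2}$. Let $y_1,y_2$ be two children of the root of the $b$-ary tree, and set $D_i=B(y_i)^{-2}$. These variables are independent and a.s.~finite. For every $M>0$,
\begin{equation*}
R\leq\min(D_1,D_2)\leq M+D_1\ind{\{D_2>M\}}.
\end{equation*}
Since $h(t)\leq t$, \eqref{eq:recursion} gives $D_1\leq Z(1+R_1)$, where $R_1=C(y_1)^{-2}$ and $Z=2h(A(y_1))^{-2}$. The variable $Z$ is independent of $R_1$, larger than 1, and integrable by \eqref{eq:moments}. In particular $D_1\wedge n\leq Z(1+R_1\wedge n)$, and so
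\begin{equation*}
\E[R\wedge n]\leq M+\P(D_2>M)\,\E[Z]\,\big(1+\E[R\wedge n]\big).
\end{equation*}
Choose $M$ with $\P(D_2>M)\E[Z]\leq1/2$. Then $\E[R\wedge n]\leq2M+1$ for all $n$.
\end{proof}

By Lemma~\ref{lem:ray} the algorithm is a.s.~transient. It escapes along a ray $\xi=(\xi_n)_{n\geq0}$, called the \emph{harmonic ray}. Given $S$, let $\theta(x)$ be the probability that $x\in\xi$, let $u(x)$ be the probability that $x$ is ever visited, and let $G(x)$ be the expected time spent at $x$.

The net number of crossings from $x_*$ to $x$ is $\ind{\{x\in\xi\}}$, so $\theta$ is the unit current flow from $o$ to infinity. The corresponding voltage at $x$ is $G(x)/(d\,e^{\beta S(x)})$. Thus
\begin{equation}
\label{eq:flow}
\theta(x)=\frac{G(x)C(x)}{d}\quad\mbox{and}\quad\theta(x)=\theta(x_*)\frac{B(x)}{C(x_*)}.
\end{equation}
Write $e^{\beta S(x)}C^\out(x)$ for the effective conductance from $x$ to infinity through $x_*$, with $C^\out(o)=0$. Starting from $x$, the time spent at $x$ is geometric with mean $d/(C(x)+C^\out(x))$. It follows that
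\begin{equation}
\label{eq:two-sides}
\theta(x)=u(x)\frac{C(x)}{C(x)+C^\out(x)}.
\end{equation}
Neither $u(x)$ nor $C^\out(x)$ depends on the increments strictly below $x$. Formula \eqref{eq:two-sides} remains true if $\T_x$ is replaced by any other network.

\section{Stationary density along the harmonic ray}
\label{sec:density}

The harmonic ray favors large increments and large conductances, in the following sense.

\begin{proposition}
\label{prop:harris}
Let $F(\cdot,\cdot)\geq0$ be nondecreasing in both variables. For every $n\geq1$,
\begin{equation*}
\E\big[F(X(\xi_n),C(\xi_n))\big]\geq\E[F(X,C)].
\end{equation*}
The opposite inequality holds if $F\geq0$ is nonincreasing in both variables.
\end{proposition}

\begin{proof}
Fix $x$ with $|x|=n$, and condition on the increments $X(y)$, $y\notin\T_x$. By \eqref{eq:flow} and \eqref{eq:two-sides},
\begin{equation*}
\theta(x)=u(x_*)\frac{B(x)}{B(x)+\sum_{y}B(y)+C^\out(x_*)},
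\end{equation*}
where $y$ runs over the siblings of $x$. Only $B(x)$ is still random, and by \eqref{eq:recursion} it is a nondecreasing function of the two independent variables $X(x)$ and $C(x)$. For nondecreasing $F$, the Harris--FKG inequality therefore gives
\begin{equation*}
\E\big[\theta(x)F(X(x),C(x))\big]\geq\E[\theta(x)]\,\E[F(X,C)].
\end{equation*}
Now sum over $x$ and use $\sum_{|x|=n}\theta(x)=1$. For nonincreasing $F$ the correlation inequality is reversed.
\end{proof}

Let $T_n$ be the total time spent by the algorithm in generation $n$, and let $N_n\geq1$ be the expected number of vertices of that generation which are visited. For $n\geq1$ and $t>0$, set
\begin{equation*}
W_n(t)=\sum_{|x|=n}\E\Big[u(x)\frac{t}{t+C^\out(x)}\Big].
\end{equation*}
By \eqref{eq:two-sides}, $W_n$ is the density of the law of $C(\xi_n)$ with respect to the law of $C$. The first identity in \eqref{eq:flow} and Proposition~\ref{prop:harris} show that
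\begin{equation}
\label{eq:time}
W_n(t)\leq N_n\leq\E[T_n]=d\,\E\Big[\frac1{C(\xi_n)}\Big]=d\,\E\Big[\frac{W_n(C)}{C}\Big]\leq d\,\E\Big[\frac1C\Big]<\infty.
\end{equation}
Each $W_n$ belongs to the class $\M$ of nonnegative functions $f$ on $(0,\infty)$ such that $f(t)$ is nondecreasing and $f(t)/t$ is nonincreasing.

We next describe how $W_n$ depends on $n$. In the $b$-ary tree, pick a vertex $y$ and replace the network below $y$ by a single resistor to infinity, chosen so that $C(y)=t$. Let $C^{y,t}$ be the resulting conductance from the root, and let $\theta^{y,t}$ be the fraction of the current that passes through~$y$. For $k\geq0$ and $f\geq0$, define
\begin{equation*}
\K_kf(t)=\sum_{|y|=k}\E\big[f(C^{y,t})\,\theta^{y,t}\big].
\end{equation*}
Both $C^{y,t}$ and $\theta^{y,t}$ are nondecreasing in $t$, by \eqref{eq:recursion} and \eqref{eq:two-sides}. So $\K_kf$ is nondecreasing whenever $f$ is. Moreover,
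\begin{equation}
\label{eq:kernel}
\E[\K_kf(C)]=\E[f(C)]\quad\mbox{and}\quad W_{n+k}=\K_kW_n.
\end{equation}
For the first identity, take $t=C(y)$, which is independent of the rest of the tree, and use that the fractions add up to 1. For the second, let $y$ be a descendant of $x$ in $\T$, with $|x|=n$ and $|y|=n+k$. By \eqref{eq:two-sides}, the current through $y$ when $C(y)=t$ equals
\begin{equation*}
u(y)\frac{t}{t+C^\out(y)}=u(x)\frac{C^{y,t}}{C^{y,t}+C^\out(x)}\,\theta^{y,t},
\end{equation*}
where $C^{y,t}$ and $\theta^{y,t}$ are computed in $\T_x$. This pair is independent of $(u(x),C^\out(x))$, and it remains to take expectations and sum over $x$ and $y$.

\begin{lemma}
\label{lem:W}
Along a subsequence, $n^{-1}(W_1+\cdots+W_n)$ converges pointwise to a bounded and strictly positive function $W\in\M$. It satisfies $\E[W(C)]=1$ and $\K_kW=W$ for all $k$.
\end{lemma}

\begin{proof}
The averages belong to $\M$ and are uniformly bounded by \eqref{eq:time}. They are therefore equicontinuous on compact subsets of $(0,\infty)$, and a subsequence converges to some $W\in\M$. The two identities follow by dominated convergence from $\E[W_n(C)]=1$ and \eqref{eq:kernel}. Finally, a function of $\M$ which vanishes at one point vanishes everywhere.
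\end{proof}

We fix such a function $W$. It plays the role of the explicit density of \cite{Lin}. Stationary measures along the harmonic ray go back to \cite{LPP95,LPP96}, and they were constructed for walks in random environment by Rousselin \cite{Rou}.

\section{Speed of the algorithm}
\label{sec:speed}

We use regeneration times as in \cite{LPP96}; see also \cite{Aid,MZ}. Call a time $n\geq1$ \emph{fresh} if $V_n$ has not been visited before. Call it a \emph{regeneration time} if it is fresh and the move from $V_n$ to its parent is never proposed afterwards. We work with proposals because their law does not depend on $X(V_n)$.

At a fresh time $n$, no increment strictly below $V_n$ has been examined. Consider these increments, together with the evolution of the algorithm from time $n$ until it first proposes the parent of $V_n$. This process is independent of the past, and its law is always the same. A proposal of the parent acts like an edge of conductance $e^{\beta S(V_n)}$, so the probability that it never occurs is
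\begin{equation*}
q=\E\Big[\frac{C}{1+C}\Big]>0.
\end{equation*}
There are infinitely many fresh times, and a failure is observed in finite time. Trying again after each failure, we see that there are a.s.~infinitely many regeneration times $\rho_1<\rho_2<\cdots$. The vertices $V_{\rho_j}$ lie on $\xi$. For $j\geq1$, set
\begin{equation*}
\tau_j=\rho_{j+1}-\rho_j,\qquad\lambda_j=|V_{\rho_{j+1}}|-|V_{\rho_j}|,\qquad\sigma_j=S(V_{\rho_{j+1}})-S(V_{\rho_j}),
\end{equation*}
and let $D_j$ be the sum of $|X(y)|$ over the vertices $y$ first visited during $(\rho_j,\rho_{j+1}]$.

The event $\{\rho_j=n\}$ is the intersection of two events. The first is that $n$ is fresh and that exactly $j-1$ earlier fresh times have not failed by time $n$; it belongs to the past. The second is that the parent of $V_n$ is never proposed after time $n$. Hence the process after $\rho_j$ is independent of the past, and has the law described above conditioned on no failure. Consequently the vectors $(\tau_j,\lambda_j,\sigma_j,D_j)$, $j\geq1$, are i.i.d.~and independent of $(\rho_1,S(V_{\rho_1}))$.

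\begin{proposition}
\label{prop:lln}
The variables $\tau_1$, $\lambda_1$ and $\sigma_1$ are integrable. Put $\ell_\beta=\E[\lambda_1]/\E[\tau_1]$ and $s_\beta=\E[\sigma_1]/\E[\lambda_1]$. Then $S(V_n)/n$ converges a.s.~to $v_\beta=s_\beta\ell_\beta$, and
\begin{equation}
\label{eq:lln}
s_\beta=\lim_{n\to\infty}\frac{\E[S(\xi_n)]}{n},\qquad
\frac1{\ell_\beta}=d\,\E\Big[\frac{W(C)}{C}\Big]\leq d\,\E\Big[\frac1C\Big],\qquad
\frac1{\E[\lambda_1]}\geq q\sup_{t>0}W(t).
\end{equation}
\end{proposition}

\begin{proof}
Let $J(n)\leq n$ be the number of indices $j$ with $|V_{\rho_j}|\leq n$. Then $\E[J(n)]=q(N_1+\cdots+N_n)$, while $J(n)/n\to1/\E[\lambda_1]$ a.s. By bounded convergence,
\begin{equation*}
\frac1{\E[\lambda_1]}=q\lim_{n\to\infty}\frac{N_1+\cdots+N_n}{n}.
\end{equation*}
As $N_n\geq1$ and $N_n\geq W_n(t)$, this proves that $\E[\lambda_1]<\infty$ and gives the last claim in \eqref{eq:lln}.

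We now check that $(T_n)$ is bounded in $L^2$. The first visit to a vertex of generation $n\geq1$ is a regeneration time with probability $q$, and in that case no further vertex of this generation is visited. So an $i$-th vertex $x$ of generation $n$ is visited with probability at most $(1-q)^{i-1}$. Given this event, $C(x)$ has the law of $C$. Given also $S$, the time spent at $x$ is geometric with mean at most $d/C(x)$. By Minkowski's inequality and Lemma~\ref{lem:resistance},
\begin{equation*}
\E[T_n^2]^{1/2}\leq\sum_{i\geq1}\big((1-q)^{i-1}\,2d^2\,\E[C^{-2}]\big)^{1/2}<\infty.
\end{equation*}
The same bound clearly holds for $T_0$. For all integers $n>M\geq1$, we have
\begin{equation*}
\sum_{j\leq J(n-M)}\tau_j\ind{\{\tau_j\leq M\}}\leq T_0+\cdots+T_n\leq\rho_{J(n)+1}.
\end{equation*}
Since $M$ is arbitrary, $(T_0+\cdots+T_n)/n\to\E[\tau_1]/\E[\lambda_1]$ a.s. By the $L^2$ bound, this limit is finite and the expectations converge to it. The second claim in \eqref{eq:lln} then follows from \eqref{eq:time} and dominated convergence.

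A vertex $y$ can be visited only if $y_*$ is, and the latter event is independent of $X(y)$. Thus, for $g\geq0$,
\begin{equation}
\label{eq:visited}
\E\bigg[\sum_{|y|=n}g(X(y))\ind{\{y\text{ is visited}\}}\bigg]\leq d\,N_{n-1}\,\E[g(X)],
\end{equation}
and $(N_n)$ is bounded. The sum of $|X(y)|$ over the visited vertices with $1\leq|y|\leq n$ is at least $\sum_{j\leq J(n-M)}D_j\ind{\{\tau_j\leq M\}}$. Fatou's lemma and \eqref{eq:visited} therefore bound $\E[D_1\ind{\{\tau_1\leq M\}}]$ uniformly in $M$. So $\E|\sigma_1|\leq\E[D_1]<\infty$, and $D_j/j\to0$ a.s. Between the times $\rho_j$ and $\rho_{j+1}$, the value of $S$ stays within $D_j$ of $S(V_{\rho_j})$, and the same is true on the corresponding segment of $\xi$. The law of large numbers now gives $S(V_n)/n\to s_\beta\ell_\beta$ and $S(\xi_n)/n\to s_\beta$ a.s. Finally, \eqref{eq:visited} shows that $(X(\xi_n))_{n\geq1}$ is uniformly integrable. Hence so is $(S(\xi_n)/n)_{n\geq1}$, which proves the first claim in \eqref{eq:lln}.
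\end{proof}

We can now prove Theorem~\ref{thm:positive}. Since $h\leq1$, \eqref{eq:recursion} implies
\begin{equation*}
B(x)\leq\frac{A(x)C(x)}{1+A(x)C(x)}.
\end{equation*}
We insert this in the second identity of \eqref{eq:flow} and multiply along the harmonic ray. The conductances telescope, leaving
\begin{equation*}
\theta(\xi_n)\leq e^{\beta S(\xi_n)}\,\frac{C(\xi_n)}{C(o)}\prod_{k=1}^n\frac1{1+A(\xi_k)C(\xi_k)}.
\end{equation*}
As $C(\xi_n)\leq b$, we obtain
\begin{equation}
\label{eq:entropy}
\beta S(\xi_n)\geq\sum_{k=1}^n\log\big(1+A(\xi_k)C(\xi_k)\big)-\log\frac1{\theta(\xi_n)}+\log\frac{C(o)}{b}.
\end{equation}
By Proposition~\ref{prop:harris}, each term of the sum has mean at least $\E[\log(1+AC)]$. Given $S$, the mean of $\log(1/\theta(\xi_n))$ is the entropy of a probability measure on $db^{n-1}$ points, so it is at most $\log(db^{n-1})$. The last term of \eqref{eq:entropy} is integrable by Lemma~\ref{lem:resistance}. Dividing by $n$, we deduce from \eqref{eq:lln} and Lemma~\ref{lem:ray} that
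\begin{equation*}
\beta s_\beta\geq\E[\log(1+AC)]-\log b\geq\eta\beta-\log b.
\end{equation*}
For $\beta>\beta_1=\eta^{-1}\log b$, the bound on $\ell_\beta$ in \eqref{eq:lln} then yields
\begin{equation}
\label{eq:explicit}
v_\beta\geq\frac{\E[\log(1+AC)]-\log b}{\beta\,d\,\E[1/C]}>0.
\end{equation}
Theorem~\ref{thm:positive} is proved. \qed

\section{Sign of the speed for symmetric laws}
\label{sec:sign}

In this section we assume \eqref{eq:sym} and write $\ve=\beta-\beta_0$. The following identity is a fluctuation relation, of the kind studied for Markov processes by Lebowitz and Spohn \cite{LS}. The change of root in its proof is the one behind the reversibility at $\beta_0$ in \cite{Ald98,MZ}.

\begin{lemma}
\label{lem:fluctuation}
For every $n\geq0$ and every measurable $f\geq0$,
\begin{equation*}
\E\big[e^{-\ve S(V_n)}f(S(V_n))\big]=\E\big[f(-S(V_n))\big].
\end{equation*}
\end{lemma}

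\begin{proof}
Let $p_n(x,y)$ be the $n$-step transition probabilities given $S$. By reversibility, $p_n(o,x)=e^{\beta S(x)}p_n(x,o)$. The left-hand side is therefore
\begin{equation*}
\sum_{x\in\T}\E\big[e^{\beta_0S(x)}\,p_n(x,o)\,f(S(x))\big].
\end{equation*}
By \eqref{eq:sym}, the weight $e^{\beta_0S(x)}$ is a probability density. Under it the increments remain independent; those on the path from $o$ to $x$ have the law of $-X$, and the others have the law of $X$. In other words, $S(\cdot)-S(x)$ becomes a copy of the branching random walk rooted at $x$, and its value at $o$ is $-S(x)$. Using an automorphism of $\T$ that exchanges $o$ and $x$, we find that the term indexed by $x$ equals $\E[p_n(o,x)f(-S(x))]$. Summing over $x$ gives the right-hand side.
\end{proof}

Set $\Phi(y)=e^{-y}-1+y$, which is positive for $y\neq0$.

\begin{proposition}
\label{prop:production}
For every $\beta>0$,
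\begin{equation*}
\ve\,\E[\sigma_1]\geq\frac bd\,\E\big[h(e^{\beta X})\,\Phi(\ve X)\big].
\end{equation*}
\end{proposition}

\begin{proof}
Let $z\in(0,1)$. By the independence of the regeneration blocks and Lemma~\ref{lem:fluctuation} with $f=1$,
\begin{equation*}
\E\big[z^{\rho_1}e^{-\ve S(V_{\rho_1})}\big]\sum_{j\geq0}\E\big[z^{\tau_1}e^{-\ve\sigma_1}\big]^j
=\sum_{j\geq1}\E\big[z^{\rho_j}e^{-\ve S(V_{\rho_j})}\big]\leq\sum_{n\geq0}z^n<\infty.
\end{equation*}
Hence $\E[z^{\tau_1}e^{-\ve\sigma_1}]<1$. Letting $z\uparrow1$ gives $\E[e^{-\ve\sigma_1}]\leq1$, which means that
\begin{equation*}
\ve\,\E[\sigma_1]\geq\E[\Phi(\ve\sigma_1)]\geq\E\big[\Phi(\ve\sigma_1)\ind{\{\tau_1=1\}}\big].
\end{equation*}
We have $\tau_1=1$ exactly when the algorithm moves at once to one of the $b$ children and regenerates there. The factor $q$ for this regeneration cancels the factor $1/q$ that comes from conditioning on no failure at the previous one. The last expectation is thus $\frac bd\E[h(e^{\beta X})\Phi(\ve X)]$.
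\end{proof}

Theorem~\ref{thm:sign} follows. Indeed, $X$ is not a.s.~zero since $\gamma>0$. For $\ve\neq0$, Proposition~\ref{prop:production} then shows that $v_\beta=\E[\sigma_1]/\E[\tau_1]$ is nonzero and has the sign of $\ve$. For $\ve=0$, the law of $S(V_n)$ is symmetric by Lemma~\ref{lem:fluctuation}, so $v_{\beta_0}=0$. \qed

\section{Speed near the critical point}
\label{sec:critical}

We now take $\P(X=1)=p=1-\P(X=-1)$ and $\beta\geq\beta_0$. Put $\alpha=\beta_0/2$. For every function~$f$,
\begin{equation}
\label{eq:tilt}
b\,\E[e^{\alpha X}f(X)]=\mu\,\frac{f(1)+f(-1)}{2}.
\end{equation}
We have $\mu=b/\cosh\alpha$, so $\alpha$ tends to $\arccosh b>1$ as $p\downarrow p_c$. All statements below hold when $p$ is close enough to $p_c$, in terms of $d$ and $h$ only. In particular, $L$ is large, $1\leq\alpha\leq\arccosh b$ and $\beta\geq2$. We write $a\lesssim a'$ if $a\leq L^{K\beta}a'$ for some $K$ depending only on $d$ and $h$.

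We begin with the upper tail of the conductance. Test functions made of an exponential and a sine are classical for killed branching random walks, see \cite{BD,BG}.

\begin{lemma}
\label{lem:tail}
For every real $i\geq0$, we have $\P(C\geq e^{-\beta i})\leq L^5e^{-\alpha(L-i)}$.
\end{lemma}

\begin{proof}
Let $\omega=\pi/(L-1)$. Define
\begin{equation*}
g(y)=e^{\alpha y}\sin(\omega(2-y))\quad\mbox{for } 4-L\leq y\leq1,
\end{equation*}
and extend $g$ continuously by a constant on each side. On this interval $|\omega\cot(\omega(2-y))|\leq\omega\cot\omega\leq1$, so $(\log g)'$ lies in $[\alpha-1,\alpha+1]\subset[0,\beta]$. The function $t\mapsto g(\beta^{-1}\log t)$ therefore belongs to $\M$, and in particular it is subadditive. Since $h(t)\leq t$, \eqref{eq:recursion} gives $B(x)\leq A(x)\min(C(x),1)$. With $Y=\beta^{-1}\log C$, we get
\begin{equation*}
\E[g(Y)]\leq b\,\E\big[g(X+\min(Y,0))\big].
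\end{equation*}
For $5-L\leq y\leq0$, \eqref{eq:tilt} shows that $b\,\E[g(X+y)]=\mu\cos(\omega)\,g(y)$. For $y<5-L$, we have $b\,\E[g(X+y)]\leq b\,e^{\alpha(6-L)}$. As $g$ is nondecreasing and bounded,
\begin{equation*}
(1-\mu\cos\omega)\,\E[g(Y)]\leq b\,e^{\alpha(6-L)}.
\end{equation*}
Now $1-\mu\cos\omega\sim\pi^2L^{-3}$ by the definition of $L$, and $g(-i)\geq e^{-\alpha i}\sin\omega\geq e^{-\alpha i}/L$. Markov's inequality gives the result.
\end{proof}

The next lemma compares $\K_k$ with a simple random walk in an interval. Set $m_0=\lceil3\log L\rceil$. For an integer $m\geq m_0$, let $Q_m$ be the transition matrix of simple random walk killed on leaving $\{m_0,\ldots,m\}$.

\begin{lemma}
\label{lem:strip}
Let $f\in\M$, $0\leq k\leq L^5$ and $i,i'\in\{m_0,\ldots,m\}$. Then
\begin{equation*}
\K_kf(e^{-\beta i})\geq\frac18\,\mu^k\,Q_m^k(i',i)\;\P\big(C\leq e^{-\beta(m+m_0)}\big)^{bk}\;e^{\alpha(i'-i)}f(e^{-\beta i'}).
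\end{equation*}
\end{lemma}

\begin{proof}
Let $y_0,\ldots,y_k=y$ be a path from the root of the $b$-ary tree. Call $y$ \emph{good} if
\begin{itemize}
\item the numbers $z_j=i'+S(y_j)$ all lie in $\{m_0,\ldots,m\}$, and $z_k=i$;
\item every sibling $w$ of one of $y_1,\ldots,y_k$ satisfies $C(w)\leq e^{-\beta(m+m_0)}$.
\end{itemize}
The two conditions are independent, and the second involves at most $bk$ independent copies of~$C$. By \eqref{eq:tilt}, the expected number of good vertices is at least
\begin{equation*}
\mu^k\,Q_m^k(i',i)\,e^{\alpha(i'-i)}\,\P\big(C\leq e^{-\beta(m+m_0)}\big)^{bk}.
\end{equation*}

Suppose that $y$ is good, and take $t=e^{-\beta i}$. The resistor attached at $y$ has conductance $e^{\beta S(y)}t=e^{-\beta i'}$, which we call $c_*$. Since $e^{\beta S(y_j)}=c_*e^{\beta z_j}$, \eqref{eq:edge} shows that the path has resistance at most
\begin{equation*}
\frac{k\,e^{-\beta m_0}}{h(1)\,c_*}\leq\frac1{4c_*}.
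\end{equation*}
Since $B(w)\leq e^\beta C(w)$, the branches leaving the path have total conductance at most
\begin{equation*}
bk\,c_*e^{-\beta(m_0-1)}\leq c_*.
\end{equation*}
In both estimates we used $k\leq L^5$ and $e^{\beta(m_0-1)}\geq e^{-2}L^6$. Put the root at voltage 1. The total current is then at most $2c_*$, so the voltage at $y$ is at least $1/2$, and the current through $y$ is at least $c_*/2$. Hence $C^{y,t}\geq c_*/2$ and $\theta^{y,t}\geq1/4$. As $f(c_*/2)\geq f(c_*)/2$, each good vertex contributes at least $f(c_*)/8$ to $\K_kf(t)$.
\end{proof}

We first apply this lemma to an interval slightly longer than $L$. Set $L'=\lceil L\rceil+2m_0$.

\begin{lemma}
\label{lem:typical}
We have $\P(C>e^{-\beta L'})\geq L^{-5}$. If $\beta\leq L$, then also $\E[1/C]\lesssim e^{\beta L}$.
\end{lemma}

\begin{proof}
Suppose that the first claim fails. Take $m=\lceil L\rceil+m_0$ and $k=2\lceil L^4\rceil$, so that $\P(C\leq e^{-\beta(m+m_0)})^{bk}\geq1/2$. The symmetric matrix $Q_m$ has size $\lceil L\rceil+1$, and its largest eigenvalue is at least $\cos(\pi/(L+2))$. Also $\log(\mu\cos(\pi/(L+2)))\sim2\pi^2L^{-3}$. Since $k$ is even, considering the trace of $Q_m^k$ gives an index $i$ with
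\begin{equation*}
\mu^kQ_m^k(i,i)\geq\frac{e^{2L}}{L+2}>16.
\end{equation*}
Lemma~\ref{lem:strip} with $f=W$ and $i'=i$ yields $\K_kW(e^{-\beta i})>W(e^{-\beta i})$. This contradicts Lemma~\ref{lem:W}.

For the second claim, let $H$ be the first generation of the $b$-ary tree that contains a vertex $y$ with $C(y)>e^{-\beta L'}$. Sending all the current through this vertex, we get
\begin{equation*}
\frac1C\leq e^{\beta H}\Big(\frac{H}{h(1)}+e^{\beta L'}\Big)\leq\frac2{h(1)}\,e^{2\beta H}e^{\beta L'}.
\end{equation*}
By the first claim, $\P(H>j)\leq\exp(-2^jL^{-5})$. With $j_0=\lceil7\log_2L\rceil$ and $\beta\leq L$, this gives
\begin{equation*}
\E[e^{2\beta H}]\leq e^{2\beta j_0}\Big(1+\sum_{j\geq0}e^{2L(j+1)-2^jL^2}\Big)\leq2e^{2\beta j_0}\lesssim1.
\end{equation*}
Since $L'=L+O(\log L)$, the claim follows.
\end{proof}

Next we use an interval slightly shorter than $L$. For the rest of the section,
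\begin{equation*}
m=\lfloor L-13\log L\rfloor.
\end{equation*}
Lemma~\ref{lem:tail} gives $\P(C>e^{-\beta(m+m_0)})\leq L^{-4}$. Let $i,i'\in\{m_0,\ldots,m\}$. Simple random walk started from $i'$ hits $i$ before leaving this interval with probability at least $1/L$. Its exit time has mean at most $L^2/4$, so it exceeds $L^3$ with probability at most $1/(4L)$. Hence there is $k=k(i,i')\leq L^3$ with $Q_m^k(i',i)\geq L^{-5}$. For this $k$, Lemma~\ref{lem:strip} becomes
\begin{equation}
\label{eq:harnack}
\K_kf(e^{-\beta i})\geq L^{-6}e^{\alpha(i'-i)}f(e^{-\beta i'})\quad\mbox{for all } f\in\M.
\end{equation}

\begin{lemma}
\label{lem:ends}
We have $W(e^{-\beta m_0})\gtrsim e^{\alpha L}$ and $W(e^{-\beta m})\gtrsim1$.
\end{lemma}

\begin{proof}
Write $w=W(e^{-\beta m_0})$. Since $\K_kW=W$, we may apply \eqref{eq:harnack} in both directions to get
\begin{equation}
\label{eq:profile}
e^{-\alpha i}w\lesssim W(e^{-\beta i})\lesssim e^{-\alpha i}w\quad\mbox{for } m_0\leq i\leq m.
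\end{equation}
Moreover $W(b)\leq b\,e^{\beta m_0}w\lesssim w$, because $W\in\M$. As $W$ is nondecreasing and $C\leq b$,
\begin{equation*}
1=\E[W(C)]\leq W(e^{-\beta m})+\sum_{i=m_0}^{m-1}W(e^{-\beta i})\,\P\big(C>e^{-\beta(i+1)}\big)+W(b)\,\P\big(C>e^{-\beta m_0}\big).
\end{equation*}
There are at most $L$ terms on the right. By \eqref{eq:profile} and Lemma~\ref{lem:tail}, each of them is $\lesssim e^{-\alpha L}w$. This proves the first bound. The second one follows from \eqref{eq:profile} with $i=m$.
\end{proof}

\begin{proposition}
\label{prop:upper}
For every $\beta\geq\beta_0$, we have $v_\beta\leq\ell_\beta\lesssim e^{-\beta L}$.
\end{proposition}

\begin{proof}
The first inequality holds because $s_\beta\leq1$. Lemma~\ref{lem:tail} shows that $\P(C\leq e^{-\beta m})\geq1/2$. Since $W(t)/t$ is nonincreasing, \eqref{eq:lln} and Lemma~\ref{lem:ends} give
\begin{equation*}
\frac1{\ell_\beta}=d\,\E\Big[\frac{W(C)}{C}\Big]\geq\frac d2\,e^{\beta m}\,W(e^{-\beta m})\gtrsim e^{\beta L}.\qedhere
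\end{equation*}
\end{proof}

\begin{proposition}
\label{prop:lower}
For $\beta_0<\beta\leq L$, we have $v_\beta\gtrsim\min(\beta-\beta_0,1)\,e^{-\beta L}$.
\end{proposition}

\begin{proof}
We bound the three factors of
\begin{equation*}
v_\beta=\E[\sigma_1]\cdot\ell_\beta\cdot\frac1{\E[\lambda_1]}.
\end{equation*}
With $\ve=\beta-\beta_0$, Proposition~\ref{prop:production} gives $\E[\sigma_1]\geq\frac bd\,p\,h(1)\Phi(\ve)/\ve\gtrsim\min(\ve,1)$. By \eqref{eq:lln} and Lemma~\ref{lem:typical}, $\ell_\beta\gtrsim e^{-\beta L}$. By \eqref{eq:lln} and Lemma~\ref{lem:ends}, $1/\E[\lambda_1]\gtrsim q\,e^{\alpha L}$. So it is enough to prove that $q\gtrsim e^{-\alpha L}$.

Let $j=L'-m+1=O(\log L)$, and fix a vertex $y$ in generation $j$ of the $b$-ary tree. By Lemma~\ref{lem:typical}, with probability at least $p^jL^{-5}$, all increments on the path to $y$ equal $+1$ and $C(y)>e^{-\beta L'}$. On this event,
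\begin{equation*}
\frac1C\leq\frac{j}{h(1)}+e^{\beta(m-1)}\leq e^{\beta m}.
\end{equation*}
Thus $\P(C\geq e^{-\beta m})\gtrsim1$. Now take $f(t)=t/(1+t)$, which belongs to $\M$, and $k=k(m,m_0)$. Using \eqref{eq:kernel}, the monotonicity of $\K_kf$ and \eqref{eq:harnack}, we obtain
\begin{equation*}
q=\E[\K_kf(C)]\geq\P(C\geq e^{-\beta m})\,\K_kf(e^{-\beta m})\gtrsim e^{\alpha(m_0-m)}f(e^{-\beta m_0})\gtrsim e^{-\alpha L}.\qedhere
\end{equation*}
\end{proof}

Only assertion (iii) of Theorem~\ref{thm:critical} is left. By Theorem~\ref{thm:sign}, $v_\beta\leq0$ for $\beta\leq\beta_0$. For $\beta>\beta_0$, assertion (i) gives $v_\beta\leq\exp(-\beta_0(L-K\log L))$. Assertion (ii) with $\beta=\beta_0+1/L$ gives a matching lower bound, so that
\begin{equation*}
\log\sup_{\beta>0}v_\beta=-\beta_0L+O(\log L).
\end{equation*}
Let $\delta=p-p_c$. Since $p_c(1-p_c)=1/(4b^2)$, we have $\log\mu=2b^2(1-2p_c)\delta+O(\delta^2)$. On the other hand, $\log\mu=-\log\cos(\pi/L)=\pi^2/(2L^2)+O(L^{-4})$. Therefore
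\begin{equation*}
L=\frac{\pi\,(1+O(\delta))}{2b\sqrt{(1-2p_c)\delta}}\quad\mbox{and}\quad\beta_0=2\arccosh b+O(\delta).
\end{equation*}
Hence $\beta_0L=\kappa\,\delta^{-1/2}+O(\delta^{1/2})$, and Theorem~\ref{thm:critical} is proved. \qed

\medskip
\noindent{\bf Remark.} The same comparison locates the best temperature. If $v_\beta$ is at least half of the supremum, then assertions (i) and (ii) force $0<\beta-\beta_0=O(L^{-1}\log L)$.

\end{document}
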